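\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}

\title{A short proof of the classification of submanifolds with constant Moebius curvature and flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

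\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Antas--Tojeiro classification of the submanifolds $f\colon M^n\to\R^{n+p}$, $n\ge5$ and $2p\le n$, with constant Moebius curvature and flat normal bundle. The proof works in the larger range $p\le n-3$, which is optimal.
\end{abstract}

\section{Introduction}

An umbilic-free submanifold of Euclidean space carries a metric, introduced by C.~P.~Wang \cite{Wang}, that is unchanged by conformal transformations of the ambient space. It is called the \emph{Moebius metric}. When its sectional curvature is constant, the submanifold is said to have \emph{constant Moebius curvature}.

Hypersurfaces of dimension $n\ge4$ with this property were determined by Guo, Li, Lin, Ma and Wang \cite{GLLMW}, and again by Li, Ma and Wang \cite{LMW}. Up to conformal transformations, they are locally cylinders, cones or rotation hypersurfaces over certain spirals. Antas and Tojeiro \cite{AT} extended this to proper submanifolds $f\colon M^n\to\R^{n+p}$ with flat normal bundle, for $n\ge5$ and $2p\le n$. The same three constructions occur, and the spiral is replaced by a submanifold of constant curvature whose mean curvature vector has a prescribed length.

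The proof in \cite{AT} is the only one we know, and the recent papers \cite{A1,A2} quote the theorem under the same bounds. It first obtains a distribution $\Delta$, associated with a multiple principal normal, from theorems of Moore \cite{Moore} and Dajczer, Onti and Vlachos \cite{DOV}. The main task is then to show that $\Delta^\perp$ is totally geodesic for the Moebius metric. For this the authors compute the Moebius invariants, decompose the metric as a twisted product by means of \cite{MRS}, and study its curvature equations in orthogonal coordinates, using $2p\le n$ in a dimension count. The reduction theorem of Dajczer, Florit and Tojeiro \cite{DFT} and a computation for each of the three families complete the argument.

In this article we prove the classification, stated as Theorem \ref{main}, without any of these theorems and without coordinates, the Blaschke tensor or the Moebius form. We apply the ordinary Gauss and Codazzi equations to the Moebius lift of $f$ into the light cone. They produce positive functions $\lambda_i$ with $\sum_i\lambda_i=1$, and one-forms $\gamma_i$ on $\Delta$ that vanish exactly when $\Delta^\perp$ is totally geodesic. Differentiating $\sum_i\lambda_i=1$ repeatedly along a \emph{complex isotropic} direction $Z$ of $\Delta$ gives
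\[
\sum_i\lambda_i\,\gamma_i(Z)^r=0\quad\text{for all } r\ge1,
\]
and this forces $\gamma_i=0$. A fixed subspace of Minkowski space then appears, whose causal type distinguishes the three families. The argument only needs $\dim\Delta\ge2$. Hence it applies whenever $p\le n-3$, and in any codimension if there is a multiple principal normal.

Several ingredients come from earlier work. The plan of proving that $\Delta^\perp$ is totally geodesic by differentiating $\sum_i\lambda_i=1$ is that of \cite{AT}. Lifts of constant curvature to the light cone were used in \cite{DoT,DOV}, and the principal normals of the Moebius lift in \cite{A2}. The conclusions of Proposition \ref{algebra} are essentially contained in \cite{Moore,DOV,AT}. Equation \eqref{riccati} is a version of the familiar Riccati equation for the splitting tensor (see \cite{DT}). Corollary \ref{fixed} follows the usual pattern of reduction theorems (compare \cite{No,DFT,LMW}). The step we believe to be new is the use of isotropic directions in Proposition \ref{key}.

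\section{Preliminaries}

This section fixes the notation and recalls the textbook facts that we use; see \cite{DT}. The manifold $M^n$ is always connected, and $n\ge3$.

\subsection{Principal normals}

Let $f\colon M^n\to\R^{n+p}$ be an isometric immersion with second fundamental form $\alpha^f$ and mean curvature vector $\mathcal H^f$. Its normal bundle is flat if and only if each tangent space has an orthonormal basis $e_1,\dots,e_n$ with $\alpha^f(e_a,e_b)=\delta_{ab}\eta_a$. The vectors $\eta_a$ are the \emph{principal normals}, listed with multiplicity. The immersion is \emph{proper} if the number of distinct ones is constant. In that case they have locally constant multiplicities, and such bases can be chosen smoothly near each point \cite{Re}.

We also need the Codazzi equation of a spacelike submanifold of a flat space whose second fundamental form satisfies $\alpha(X_a,X_b)=\delta_{ab}\kappa_a$ in an orthonormal frame. For distinct indices $a,b,d$ it reads
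\begin{align}
\nabla^\perp_{X_b}\kappa_a&=\ip{\nabla_{X_a}X_a}{X_b}(\kappa_a-\kappa_b),\label{C1}\\
\ip{\nabla_{X_a}X_b}{X_d}(\kappa_b-\kappa_d)&=\ip{\nabla_{X_b}X_a}{X_d}(\kappa_a-\kappa_d).\label{C2}
\end{align}

\subsection{Lifts to the light cone}

Write Minkowski space as an orthogonal sum $\Lo=\Lo^{n+p+2}=\R^{n+p}\oplus\spa\{p_0,w\}$, where $p_0,w$ are null and $\ip{p_0}{w}=-1$. Let $\V$ be the half of the light cone, without its vertex, that contains $p_0$ and $w$. The map
\[
\Psi(x)=p_0+x+\tfrac12\|x\|^2w
\]
embeds $\R^{n+p}$ isometrically in $\V$, and meets each ray of $\V$ other than $\R_+w$ exactly once. A Lorentz transformation $A$ preserving $\V$ permutes these rays. It thereby induces a conformal transformation $\tau$ of $\R^{n+p}\cup\{\infty\}$, with $A\Psi(x)\in\R_+\Psi(\tau(x))$.

For an umbilic-free $f$, define $\rho>0$ by
\[
\rho^2=\frac{n}{n-1}\big(\|\alpha^f\|^2-n\|\mathcal H^f\|^2\big).
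\]
The \emph{Moebius lift} of $f$ is $F=\rho\,\Psi\circ f$, and the \emph{Moebius metric} is the metric $\rho^2\ip{\,}{\,}_f$ that it induces.

More generally, let $\Lambda\colon P^{n+p}\to\V$ be an isometric immersion of a Riemannian manifold, and let $F=\mu\,\Lambda\circ\phi$ for smooth maps $\phi\colon M^n\to P$ and $\mu\colon M^n\to\R_+$. Since $\Lambda$ is null and orthogonal to $\Lambda_*TP$, the metric induced by $F$ is $\mu^2$ times the one induced by $\phi$. Suppose that these metrics are Riemannian. Let $\alpha$ be the second fundamental form of $F$ in $\Lo$, and write $\equiv$ for congruence modulo $\R F$.

\begin{lemma}\label{lift}
With respect to the metric induced by $F$, the position vector $F$ is normal and $\ip{\alpha(X,Y)}{F}=-\ip XY$. Moreover, if $X,Y$ are orthonormal, then
\[
\alpha(X,Y)\equiv\mu\Lambda_*\alpha^\phi(X,Y),\qquad
\alpha(X,X)-\alpha(Y,Y)\equiv\mu\Lambda_*\big(\alpha^\phi(X,X)-\alpha^\phi(Y,Y)\big).
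\]
\end{lemma}

\begin{proof}
The first assertion follows by differentiating $\ip FF=0$ twice. It shows that both left-hand sides lie in $N_FM\cap F^\perp$. This space has dimension $p+1$, so it equals $\Lambda_*N_\phi M\oplus\R F$. Their components in $\Lambda_*N_\phi M$ are as stated because, for all vector fields $X,Y$ and all $\xi\in N_\phi M$,
\[
\ip{\alpha(X,Y)}{\Lambda_*\xi}=\ip{XYF}{\Lambda_*\xi}=\mu\ip{XY(\Lambda\circ\phi)}{\Lambda_*\xi}=\mu\ip{\alpha^\phi(X,Y)}{\xi}.\qedhere
\]
\end{proof}

Note that inner products of vectors in $F^\perp$ depend only on their classes modulo $\R F$.

\section{Examples}\label{sec:ex}

We now describe the three families of \cite[Examples 3.1]{AT} and their place in the light cone. Let $n=k+m$ with $k,m\ge1$. For $\tc\in\{0,1,-1\}$, let $\Q^r_{\tc}$ stand for $\R^r$, $\Sp^r$ or $\Hy^r$, respectively, and set
\[
P=\Q^{p+k}_{\tc}\times\Q^m_{-\tc}.
\]

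\begin{examples}\label{ex}
If $\tc=0$, let $\Theta\colon P\to\R^{n+p}$ be the identity. If $\tc\ne0$, then $P$ is the product of a sphere $\Sp^s\subset\R^{s+1}$ and a hyperbolic space $\Hy^r$, in one order or the other. In the half-space model $\Hy^r=\{z=(z_1,z'):z_1>0,\ z'\in\R^{r-1}\}$, let $\Theta$ send the point with components $y\in\Sp^s$ and $z\in\Hy^r$ to
\[
(z_1y,z')\in\R^{s+1}\times\R^{r-1}=\R^{n+p}.
\]
Given an immersion $g\colon L^k\to\Q^{p+k}_{\tc}$, the map $\Theta\circ(g\times\Id)\colon L^k\times\Q^m_{-\tc}\to\R^{n+p}$ is called the \emph{cylinder}, the \emph{generalized cone} or the \emph{rotational submanifold} over $g$, according as $\tc=0$, $1$ or $-1$.
\end{examples}

For $\tc=0$ put $\Lambda=\Psi$. For $\tc\neq0$ put
\begin{equation}\label{Lambda}
\Lambda=z_1^{-1}\,\Psi\circ\Theta=y+z_1^{-1}\big(p_0+z'+\tfrac12\|z\|^2w\big).
\end{equation}
The last summand is the standard isometry of $\Hy^r$ onto the upper unit hyperboloid of $\Lo^{r+1}=\R^{r-1}\oplus\spa\{p_0,w\}=(\R^{s+1})^\perp$. So in all cases $\Lambda\colon P\to\V$ is an isometric embedding. We attach to the factor $\Q^m_{-\tc}$ an $(m+1)$-dimensional subspace $V_{\tc}$ of $\Lo$, namely
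\[
V_0=\R^m\oplus\R w,\qquad V_1=\Lo^{r+1}\ \ (r=m),\qquad V_{-1}=\R^{s+1}\ \ (s=m).
\]

\begin{lemma}\label{models}
The following hold.
\begin{itemize}
\item[(i)] Any $(m+1)$-dimensional subspace of $\Lo$ is mapped onto one of $V_0,V_1,V_{-1}$ by a Lorentz transformation preserving $\V$.
\item[(ii)] The map $(t,q)\mapsto t\Lambda(q)$ is a diffeomorphism of $\R_+\times P$ onto $\V\setminus(V_{\tc}\cup V_{\tc}^\perp)$.
\item[(iii)] At each $q\in P$, the differential $\Lambda_*$ maps the tangent space of the factor $\Q^m_{-\tc}$ onto $V_{\tc}\cap\Lambda(q)^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The subspace is degenerate with a one-dimensional radical, or timelike, or spacelike. Hence it is isometric to $V_0$, $V_1$ or $V_{-1}$. By Witt's theorem the isometry extends to a Lorentz transformation $A$, and one of $\pm A$ preserves $\V$.

(ii) and (iii). If $\tc\ne0$, then \eqref{Lambda} identifies $P$ with the product of the unit sphere and the upper unit hyperboloid in the complementary subspaces $V_{\tc}$ and $V_{\tc}^\perp$. The two components of a null vector have opposite squared lengths, and both assertions follow. If $\tc=0$, the only ray of $\V$ in $V_0\cup V_0^\perp$ is $\R_+w$, which gives (ii). The vectors $\Psi_*Y=Y+\ip qYw$ with $Y\in\R^m$ fill the $m$-dimensional space $V_0\cap\Psi(q)^\perp$, which gives (iii).
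\end{proof}

\section{The Moebius lift of a submanifold with constant Moebius curvature}\label{sec:lift}

Throughout this section, $f\colon M^n\to\R^{n+p}$ is a proper umbilic-free isometric immersion with flat normal bundle and constant Moebius curvature $c$. It has $k+1$ distinct principal normals, where $k\geq1$, and we assume that
\begin{equation}\label{hyp}
p\le n-3\qquad\text{or}\qquad k\le n-2.
\end{equation}
We regard $TM$ as a subbundle of $M\times\Lo$ through the Moebius lift $F$. Thus $\ip{\,}{\,}$, $\nabla$ and $R$ refer to the Moebius metric, while $\alpha$ and $\nabla^\perp$ refer to $F$.

\subsection{The principal normals of the lift}

\begin{proposition}\label{algebra}
We have $k\le\min\{p,n-2\}$. Near each point there are an orthonormal frame $X_1,\dots,X_n$ and normal fields $\kappa,\zeta_1,\dots,\zeta_k$ such that $\alpha(X_a,X_b)=\delta_{ab}\kappa_a$, where
\[
\kappa_i=\kappa+\zeta_i\ \ (i\le k),\qquad \kappa_a=\kappa\ \ (a>k),
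\]
and
\begin{equation}\label{zeta}
\ip{\zeta_i}{\zeta_j}=\delta_{ij}\lambda_i,\qquad\lambda_i>0,\qquad\sum_{i=1}^k\lambda_i=1.
\end{equation}
\end{proposition}

\begin{proof}
Choose a local orthonormal frame with $\alpha^f(X_a,X_b)=\rho^{-2}\delta_{ab}\eta_a$, and set $\kappa_a=\alpha(X_a,X_a)$. By Lemma \ref{lift},
\begin{equation}\label{cong}
\ip{\kappa_a}{F}=-1,\qquad\kappa_a-\kappa_b\equiv\rho^{-1}\Psi_*(\eta_a-\eta_b),
\end{equation}
and $\alpha(X_a,X_b)=t_{ab}F$ for $a\ne b$ and some functions $t_{ab}$. Taking a third index $d$, we get from the Gauss equation that $0=\ip{R(X_d,X_a)X_b}{X_d}=-t_{ab}$. So $\alpha$ is diagonal, and the Gauss equation now says that $\ip{\kappa_a}{\kappa_b}=c$ for $a\neq b$. Put $\lambda_a=\ip{\kappa_a}{\kappa_a}-c$. Then \eqref{cong} gives
\[
\Big\|\sum_at_a\eta_a\Big\|^2=\rho^2\sum_a\lambda_at_a^2\qquad\text{whenever }\sum_at_a=0.
\]
If the $\eta_a$ were pairwise distinct, we would have $\lambda_a+\lambda_b>0$ for all $a\ne b$. Then at least $n-1$ of the $\lambda_a$ would be positive, and the corresponding $\eta_a$ would be affinely independent. This would give $p\ge n-2$ and $k=n-1$, contrary to \eqref{hyp}. Hence $k\le n-2$, and we may assume that $\eta_{n-1}=\eta_n=:\eta$.

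Whenever $\eta_a=\eta_b$, we have $\kappa_a-\kappa_b=tF$ by \eqref{cong}, and the inner product with a third $\kappa_d$ shows that $t=0$. In particular $\kappa:=\kappa_n=\kappa_{n-1}$, so that $\ip{\kappa_a}{\kappa}=c$ for every $a$. Therefore the vectors $\zeta_a=\kappa_a-\kappa$ satisfy
\[
\rho^{-2}\ip{\eta_a-\eta}{\eta_b-\eta}=\ip{\zeta_a}{\zeta_b}=\delta_{ab}\lambda_a.
\]
The nonzero vectors among the $\eta_a-\eta$ are thus pairwise orthogonal, and in particular distinct. So there are exactly $k$ of them, and $k\le p$. We list them first. Then $\lambda_i>0$ for $i\le k$ and $\zeta_a=0$ for $a>k$. Finally, $\rho$ does not change if the same vector is subtracted from all the $\eta_a$, whence
\[
\rho^2=\frac n{n-1}\Big(\sum_i\|\eta_i-\eta\|^2-\frac1n\Big\|\sum_i(\eta_i-\eta)\Big\|^2\Big)=\sum_i\|\eta_i-\eta\|^2=\rho^2\sum_i\lambda_i.\qedhere
\]
\end{proof}

Let $\Delta=\spa\{X_{k+1},\dots,X_n\}$, a distribution of rank $m=n-k\ge2$. It corresponds to the only multiple principal normal of $f$, so $\Delta$ and $\kappa$ are globally defined. From now on $1\le i,j\le k$. Define one-forms on $\Delta$ by
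\[
\gamma_i(T)=\ip{\nabla_{X_i}X_i}{T}.
\]

\begin{lemma}\label{codazzi}
There is $\delta\in\Gamma(\Delta^\perp)$ such that, for all $T,S\in\Gamma(\Delta)$,
\begin{itemize}
\item[(i)] $\nabla_TX_i=-\ip{\delta}{X_i}T$, and consequently $(\nabla_TS)_{\Delta^\perp}=\ip TS\delta$;
\item[(ii)] $(\nabla_{X_i}T)_{\Delta^\perp}=-\gamma_i(T)X_i$;
\item[(iii)] $T(\lambda_i)=2\gamma_i(T)\lambda_i$.
\end{itemize}
\end{lemma}

\begin{proof}
All the identities are tensorial, so it suffices to consider the fields of the frame. Let $T,S$ be two distinct ones among $X_{k+1},\dots,X_n$. Equation \eqref{C1} yields
\[
\nabla^\perp_T\kappa=0,\qquad\nabla^\perp_T\kappa_i=\gamma_i(T)\zeta_i,\qquad\nabla^\perp_{X_i}\kappa=\ip{\nabla_TX_i}{T}\zeta_i.
\]
The first two equations give (iii). The third shows that $\ip{\nabla_TX_i}{T}$ does not depend on the choice of $T$, and we call it $-\ip\delta{X_i}$. Equation \eqref{C2} yields, for $j\ne i$,
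\[
\ip{\nabla_TX_i}{S}\zeta_i=0,\qquad\ip{\nabla_TX_i}{X_j}(\zeta_i-\zeta_j)=-\ip{\nabla_{X_i}T}{X_j}\zeta_j.
\]
The $\zeta_i$ are linearly independent by \eqref{zeta}. Hence these three coefficients vanish, which proves (i) and (ii).
\end{proof}

\subsection{Differentiation along isotropic directions}

\begin{proposition}\label{key}
The forms $\gamma_1,\dots,\gamma_k$ vanish. Equivalently, $\Delta^\perp$ is totally geodesic.
\end{proposition}

\begin{proof}
Extend $\ip{\,}{\,}$, $\nabla$, $R$ and the $\gamma_i$ complex multilinearly, so that Lemma \ref{codazzi} holds for sections of $\Delta^{\mathbb C}=\Delta\otimes\mathbb C$. Call $Z\in\Delta^{\mathbb C}$ \emph{isotropic} if $\ip ZZ=0$.

Let $Z$ be an isotropic local section. Then $\ip{\nabla_{X_i}Z}{Z}=0$, and Lemma \ref{codazzi} shows that $\nabla_ZZ\in\Delta^{\mathbb C}$ and
\[
[Z,X_i]=\gamma_i(Z)X_i+Y,\qquad\text{with } Y\in\Delta^{\mathbb C}\text{ and }\ip YZ=0.
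\]
By the same lemma,
\begin{align*}
\ip{\nabla_Z\nabla_{X_i}Z}{X_i}&=Z\ip{\nabla_{X_i}Z}{X_i}+\ip\delta{X_i}\ip{\nabla_{X_i}Z}{Z}=-Z(\gamma_i(Z)),\\
\ip{\nabla_{X_i}\nabla_ZZ}{X_i}&=-\gamma_i(\nabla_ZZ),\\
\ip{\nabla_{[Z,X_i]}Z}{X_i}&=-\gamma_i(Z)^2+\ip YZ\ip\delta{X_i}=-\gamma_i(Z)^2.
\end{align*}
Since $\ip{R(Z,X_i)Z}{X_i}=-c\ip ZZ=0$, we obtain
\begin{equation}\label{riccati}
Z(\gamma_i(Z))=\gamma_i(Z)^2+\gamma_i(\nabla_ZZ).
\end{equation}

For $r\ge0$, consider the function $s_r(Z)=\sum_i\lambda_i\gamma_i(Z)^r$ on the set of all isotropic vectors at all points of the domain of the frame. By \eqref{zeta}, $s_0=1$. We claim that if $s_r$ is constant, then $s_{r+1}=0$. Let $Z_0$ be isotropic at $x$. Take a local orthonormal frame of $\Delta$ that is parallel at $x$ for the connection induced on $\Delta$, and extend $Z_0$ with constant coefficients in this frame. The extension $Z$ is isotropic. Moreover $\nabla_ZZ=0$ at $x$, because $\nabla_ZZ\in\Delta^{\mathbb C}$. By \eqref{riccati} and Lemma \ref{codazzi}(iii), at $x$ we have
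\[
0=Z\Big(\sum_i\lambda_i\gamma_i(Z)^r\Big)=(r+2)\,s_{r+1}(Z_0),
\]
as claimed. By induction, $s_r=0$ for all $r\ge1$. In other words,
\[
\sum_i\lambda_i\,q(\gamma_i(Z))=q(0)
\]
for every complex polynomial $q$ and every isotropic vector $Z$.

Fix $Z$, and choose $q$ with $q(0)=1$ that vanishes at each nonzero number among the $\gamma_i(Z)$. We find that the $\lambda_i$ for which $\gamma_i(Z)=0$ already add up to $1$. Since all the $\lambda_i$ are positive and their sum is $1$, it follows that $\gamma_i(Z)=0$ for every $i$. As $m\ge2$, any unit vector $T\in\Delta$ is the real part of an isotropic vector $T+\sqrt{-1}\,S$. Hence $\gamma_i(T)=0$.
\end{proof}

\begin{corollary}\label{fixed}
Let $\nu=\delta+\kappa$. Then $V=\Delta\oplus\R\nu$ is a constant $(m+1)$-dimensional subspace of $\Lo$. At each point, $V\cap F^\perp=\Delta$ and $F\notin V\cup V^\perp$.
\end{corollary}

\begin{proof}
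We have $\ip\nu F=-1$ and $\Delta\subset F^\perp$. Thus $\dim V=m+1$, $V\cap F^\perp=\Delta$ and $F\notin V^\perp$. Also $F\notin V$, for otherwise the null vector $F$ would lie in the spacelike space $\Delta$.

Let $D$ be the flat connection of $\Lo$. By Lemma \ref{codazzi} and Propositions \ref{algebra} and \ref{key},
\begin{equation}\label{DT}
D_YT-\ip YT\nu\in\Delta\qquad\text{for all }Y\in TM\text{ and }T\in\Gamma(\Delta).
\end{equation}
So the derivatives of sections of $\Delta$ lie in $V$. Given a field $Y$ of the frame, choose a different field $T$ of the frame in $\Delta$. Then $D_YT\in\Delta$ by \eqref{DT}, and therefore
\[
D_YD_TT=D_TD_YT+D_{[Y,T]}T\in V.
\]
Since $D_TT-\nu$ is a section of $\Delta$, we conclude that $D_Y\nu\in V$. Hence $V$ is parallel, and so it is constant.
\end{proof}

\section{The main result}

In the statement below, $\Q^k_{\tc}$ is regarded as a subset of $\mathbb E=\R^k$, $\R^{k+1}$ or $\Lo^{k+1}$, according as $\tc=0$, $1$ or $-1$.

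\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+p}$, $n\ge3$, be a proper umbilic-free isometric immersion with flat normal bundle, constant Moebius curvature $c$ and $k+1$ distinct principal normals. Assume that $p\le n-3$ or that $k\le n-2$. Then $k\le p$, and there are $\tc\in\{0,1,-1\}$ and a conformal transformation $\tau$ of $\R^{n+p}$ with the following property. Each point of $M^n$ has a neighborhood diffeomorphic to a product $U\times W$ of open subsets $U\subset\Q^k_{\tc}$ and $W\subset\Q^{n-k}_{-\tc}$, on which
\[
\tau\circ f=\Theta\circ(g\times\Id)
\]
as in Examples \ref{ex}. Here $g\colon U\to\Q^{p+k}_{\tc}$ is an isometric immersion with flat normal bundle and vanishing index of relative nullity, and
\begin{equation}\label{H}
\frac1{\|\mathcal H^g\|(x)}=\begin{cases}\ip vx+a_0&\text{if }\tc=0,\\ \ip vx&\text{if }\tc=\pm1,\end{cases}
\end{equation}
for some $a_0>0$ and $v\in\mathbb E$ with $\ip vv=-k^2c$. In particular, $c\le0$ if $\tc=0$, and $c<0$ if $\tc=1$.
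\end{theorem}

\begin{proof}
The results of Section \ref{sec:lift} apply, and give $k\le p$ and $m=n-k\ge2$. By Lemma \ref{models}(i), there is a Lorentz transformation $A$ preserving $\V$ that maps the subspace $V$ of Corollary \ref{fixed} onto some $V_{\tc}$. Let $\tau$ be the conformal transformation induced by $A$. We replace $F$ by $AF$, which affects none of the properties of $F$ in Propositions \ref{algebra} and \ref{key} or Corollary \ref{fixed}. Now $V=V_{\tc}$, so by Lemma \ref{models}(ii) we can write
\[
F=\mu\,\Lambda\circ\phi,\qquad\phi=(G,h)\colon M^n\to\Q^{p+k}_{\tc}\times\Q^m_{-\tc},\qquad\mu>0.
\]
Then $\tau\circ f=\Theta\circ\phi$, and $\phi$ is a conformal immersion.

We first show that $\phi$ is locally a product. If $T\in\Delta$, then Corollary \ref{fixed} and Lemma \ref{models}(iii) give
\[
T(\mu)\,\Lambda\circ\phi+\mu\,\Lambda_*\phi_*T=F_*T\in V\cap F^\perp=\Lambda_*T\Q^m_{-\tc}.
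\]
The null vector $\Lambda\circ\phi$ is not in the spacelike space $\Lambda_*TP$. Hence $T(\mu)=0$, and $\phi_*\Delta=T\Q^m_{-\tc}$ by dimension. Since $\phi$ is conformal, $\phi_*\Delta^\perp$ is tangent to the first factor. Thus $\ker G_*=\Delta$ and $\ker h_*=\Delta^\perp$. By the constant rank theorem, locally $G=g\circ\pi$, where $\pi$ is a submersion onto a $k$-manifold $U$ and $g$ is an immersion. The map $(\pi,h)$ is a local diffeomorphism. We use it to identify a neighborhood of the given point with a product $U\times W$ of connected sets. There $\phi=g\times\Id$, the function $\mu$ depends only on the factor $U$, and the Moebius metric is
\begin{equation}\label{metric}
\mu^2(ds^2+\sigma),
\end{equation}
where $ds^2$ is induced by $g$ and $\sigma$ is the metric of $\Q^m_{-\tc}$.

Next we determine the second fundamental form of $g$. At any point of $U\times W$, the vectors $e_i=\mu X_i$ form an orthonormal basis for $ds^2$. The form $\alpha^\phi$ equals $\alpha^g$ on $\Delta^\perp$ and vanishes on $\Delta$. Applying Lemma \ref{lift} to the pairs $X_i,X_j$ and $X_i,X_n$, we get
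\[
\Lambda_*\alpha^g(e_i,e_j)\equiv\delta_{ij}\,\mu\,\zeta_i.
\]
So $\alpha^g$ is diagonal, and by \eqref{zeta} its diagonal entries are pairwise orthogonal, with squared lengths $\mu^2\lambda_i>0$. It follows that $g$ has flat normal bundle and no relative nullity, and that
\[
k\|\mathcal H^g\|=\mu.
\]
By the Gauss equation, $ds^2$ has constant curvature $\tc$. After shrinking $U$, we may therefore regard it as an open subset of $\Q^k_{\tc}$, containing the origin if $\tc=0$.

It remains to compute $u=1/\mu$. Let $X,Y$ be orthonormal for $ds^2+\sigma$, and let $K(X,Y)$ be the sectional curvature of this metric on their span. Since \eqref{metric} has curvature $c$, the formula for a conformal change of metric reads
\[
c=u^2K(X,Y)+u\big(\Hess u(X,X)+\Hess u(Y,Y)\big)-\|\grad u\|^2,
\]
where all derivatives refer to $ds^2+\sigma$. Taking first $X,Y$ tangent to $W$, and then $X$ tangent to $U$ and $Y$ tangent to $W$, we find
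\[
\|\grad u\|^2+\tc\,u^2=-c,\qquad\Hess u=-\tc\,u\,ds^2\quad\text{on }U.
\]
Let $x$ be the position vector of $U$ in $\mathbb E$, and put $v=k(\grad u+\tc\,u\,x)$. The second fundamental form of $\Q^k_{\tc}$ in $\mathbb E$ is $-\tc\,ds^2\,x$, so the second equation says that $v$ is constant. The first says that $\ip vv=-k^2c$. If $\tc=\pm1$, then $\ip vx=ku$. If $\tc=0$, then $ku=\ip vx+ku(0)$. As $ku=1/\|\mathcal H^g\|$, this proves \eqref{H}. The restrictions on $c$ follow because $\mathbb E$ is Euclidean for $\tc=0,1$, and $v\ne0$ for $\tc=1$.
\end{proof}

\begin{remarks}
(i) If $n\ge5$ and $2p\le n$, then $p\le n-3$. If moreover there are at least three distinct principal normals, then $\ell=p-k$ satisfies $0\le\ell\le p-2$, and $g$ maps $U\subset\Q^{p-\ell}_{\tc}$ into $\Q^{2p-\ell}_{\tc}$. Formula \eqref{H} is the one in \cite[Corollary 3.1]{AT}. Thus Theorem \ref{main} contains the main theorem of that paper, \cite[Theorem 5.1]{AT}.

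(ii) As in the proof in \cite{AT}, the identification of the domain of $g$ with an open subset of $\Q^k_{\tc}$ is local. However, $\tc$ and $\tau$ are the same for all of $M^n$. If $L$ is the disjoint union of countably many of the sets $U$, chosen so that the corresponding products cover $M^n$, then the whole of $\tau(f(M^n))$ is the image of an open subset of $L\times\Q^{n-k}_{-\tc}$ under $\Theta\circ(g\times\Id)$.

(iii) For $k=1$, the immersion $g$ is a curve and \eqref{H} prescribes its first curvature. This recovers \cite[Theorem 4.1]{AT} and the classification of hypersurfaces in \cite{GLLMW,LMW}.

(iv) The bound $p\le n-3$ cannot be improved. Take a product of $n-1$ circles in $\Sp^{2n-3}$, with flat metric $ds^2$, and let $f(t,x)=tx$ be the cone over it in $\R^{2n-2}$, so that $p=n-2$. The normal bundle of $f$ is flat and $\rho=C/t$ for a constant $C$. Hence the Moebius metric $C^2(t^{-2}dt^2+ds^2)$ is flat. But $f$ has $n$ distinct principal normals, whereas the conclusion of Theorem \ref{main} would force one of multiplicity at least $n-p=2$. For $n=3$ this example appears in \cite{LMW2}.
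\end{remarks}

\end{document}
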